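\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{open}[theorem]{Open Question}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\title{The Sharp Large-Scale Curvature of Cartesian Products of Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We first attach to each connected graph $G$ a number $v(G)$, a directed variant of the largest variance of a Lipschitz function, and prove that $v(G^n)=nv(G)$.

We then show that $1/v$ is the large-scale curvature of a Cartesian power, in the sense of weak displacement convexity.
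Yancey proved an entropy inequality for the midpoints of an optimal transportation on the hypercube, with weight $1/3$ on each endpoint.
We strengthen it in three ways.
\begin{itemize}
\item The hypercube is replaced by a product of arbitrary connected graphs, each on at most $q$ vertices. The factors may be negatively curved.
\item One optimal plan serves all times $t$, with weights $1-t$ and $t$.
\item The curvature is $1/v$, which is best possible for the powers of every graph. The additive error is $O(\ln q)$, and this order is also best possible.
\end{itemize}
A curved Brunn-Minkowski inequality for all such products follows, and answers a question of Yancey.
\end{abstract}

\section{Motivation}

A Cartesian product contains a convex copy of each factor, so at short distances it is no more positively curved than its worst factor.
We show that at long distances a product of many graphs is positively curved, whatever the factors are.

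Section \ref{spread sec} belongs to concentration of measure, and identifies the constant.
Section \ref{curv sec} belongs to optimal transportation, and proves that this constant is the curvature.

\subsection{Background: variance of Lipschitz functions}

All graphs are finite and connected, with at least two vertices.
The distance in $G_1\square\cdots\square G_n$ is the sum of the distances in the factors, and $G^n$ is the product of $n$ copies of $G$.
The \emph{spread} $c^2(G)$ is the largest variance of a $1$-Lipschitz function under the uniform measure.
Together with the subgaussian constant $\sigma_G^2$, it governs isoperimetry in $G^n$ \cite{ABS,BHT}.
Curvature requires a third constant.

Unless we say otherwise, a Lipschitz function is $1$-Lipschitz and integer valued.
Such a function $f$ defines a partial order: $x\preceq y$ when $f(y)-f(x)=d(x,y)$.
A set $U$ is \emph{$f$-convex} if $x\preceq z\preceq y$ and $x,y\in U$ imply $z\in U$.
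A real function $h$ is \emph{decreasing} if $x\preceq y$ implies $h(x)\geq h(y)$.

\begin{definition}\label{def v}
For $\lambda\in\mathbb{R}$, let
$$v_\lambda(G)=\max_{f,U}\ \min_h\ \E_\pi(f-h)^2 .$$
Here $f$ is Lipschitz, $U$ is nonempty and $f$-convex, $\pi$ is the probability measure on $U$ proportional to $e^{\lambda f}$, and $h$ is decreasing on $U$.
The \emph{directed spread} of $G$ is $v(G)=\sup_\lambda v_\lambda(G)$.
\end{definition}

\textbf{Theorem \ref{tensor}} \textit{
We have $v_\lambda(G\square H)=v_\lambda(G)+v_\lambda(H)$, and so $v(G^n)=nv(G)$.
}

\textbf{Proposition \ref{bounds} and Example \ref{values}} \textit{
We have $c^2(G)\leq v(G)\leq\diam(G)^2/4$.
For complete graphs, paths, and cycles,
$$v(K_q)=\frac14,\quad v(P_k)=\frac{k^2-1}{12},\quad v(C_{2k})=\frac{k^2+2}{12},\quad v(C_{2k+1})=\frac{k^2+2k}{12}.$$
}

The three constants can all differ.
For $K_3$ they are $c^2=2/9$, $\sigma^2=1/(6\ln2)$ (see \cite{BHT}), and $v=1/4$.

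\subsection{Background: graph curvature}

Write $S$ for Shannon entropy.
For probability measures $\mu_A,\mu_B$, let $W^2(\mu_A,\mu_B)$ be the least value of $\E\, d(a,b)^2$ over their couplings.
A \emph{plan} is a random geodesic $\gamma=(\gamma_0,\ldots,\gamma_R)$, of random length $R$, whose ends have laws $\mu_A$ and $\mu_B$.
It is \emph{optimal} if $\E R^2=W^2(\mu_A,\mu_B)$.
For $t\in[0,1]$, choose $K\in\{\lfloor tR\rfloor,\lceil tR\rceil\}$ at random so that $\E(K\mid\gamma)=tR$, and let $\mu_t$ be the law of $\gamma_K$.
Weak displacement convexity with curvature $\kappa$ asks for an optimal plan with
$$S(\mu_t)\geq(1-t)S(\mu_A)+tS(\mu_B)+\frac{\kappa}{2}\,t(1-t)W^2(\mu_A,\mu_B).$$

Ollivier and Villani \cite{OV} treated the hypercube $K_2^n$ with $t=1/2$, independent endpoints, and the squared $\ell_1$ transportation distance.
They obtained $\kappa=1/(2n)$, and raised the problems of optimal couplings and of other values of $t$.
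Yancey \cite{Y} showed that a badly chosen optimal plan can lose entropy, and proved the following.

\begin{theorem}[\cite{Y}, Theorem 3.18]\label{yancey}
On $K_2^n$, some optimal plan has a midpoint distribution $\mu_C$ with
$$S(\mu_C)\geq\frac13S(\mu_A)+\frac13S(\mu_B)+\frac{2}{5n^3}\left(W^2(\mu_A,\mu_B)\right)^2-\frac23.$$
\end{theorem}

In that theorem the midpoint of a geodesic of odd length is its middle edge.
For any plan $S(\mu_C)\geq S(\mu_{1/2})-\ln2$, so our lower bounds transfer to that convention.

Other work changes the interpolation.
Erbar and Maas \cite{EM} use a different metric on measures, and Bonciocat and Sturm \cite{BS} allow approximate midpoints.
Gozlan, Roberto, Samson, and Tetali \cite{GRST} give the position on a geodesic a binomial law.
So do Samson \cite{Sa} and Rapaport and Samson \cite{RS}, who use couplings that are optimal for $d$ rather than $d^2$.
These binomial interpolations give positive curvature on the hypercube, with no additive error.
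The general criteria of \cite{RS} are local, and on trees they give negative bounds.
Our main result needs no hypothesis on the factors.

\textbf{Theorem \ref{main}} \textit{
There is an absolute constant $C$ with the following property.
Let $\Gamma=G_1\square\cdots\square G_n$, where each $G_i$ has at most $q$ vertices.
Any two probability measures $\mu_A,\mu_B$ on $\Gamma$ have an optimal plan such that, for all $t\in[0,1]$,
\begin{equation}\label{main ineq}
S(\mu_t)\geq(1-t)S(\mu_A)+tS(\mu_B)+\frac{t(1-t)}{2v(\Gamma)}W^2(\mu_A,\mu_B)-C\ln q .
\end{equation}
If all factors are complete, then $C\ln q$ may be replaced by $C$.
}

On $K_2^n$ at $t=1/2$, our curvature term is $W^2/(2n)$, whereas that of Theorem \ref{yancey} is at most $2W^2/(5n)$.
Our additive constant is larger than $2/3$, and we do not optimize it.
Apart from the value of $C$, the inequality is tight.

\textbf{Theorem \ref{tight}} \textit{
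For no graph $G$ can the curvature $1/(nv(G))$ of $G^n$ be multiplied by a constant greater than $1$, even if an error $o(n)$ is allowed.
For no $n$ can the error in (\ref{main ineq}) be made $o(\ln q)$.
}

Let $d_*(A,B)$ be the least distance between nonempty sets $A$ and $B$.
Let $M_t(A,B)$ consist of the vertices $z$ on a geodesic from some $a\in A$ to some $b\in B$ with $|d(a,z)-td(a,b)|<1$.
Yancey asked whether the midpoints of distant sets grow exponentially in $G^n$, as they do in the hypercube \cite[Open Question 3.6(2)]{Y}.
They do.

\textbf{Corollary \ref{BM}} \textit{
In the setting of Theorem \ref{main},
\begin{equation}\label{BM ineq}
|M_t(A,B)|\geq q^{-C}|A|^{1-t}|B|^t\exp\left(\frac{t(1-t)}{2v(\Gamma)}d_*(A,B)^2\right).
\end{equation}
}

\subsection{Common theme}

Yancey \cite{Y} suggested that small variance should be the model for positive curvature, and our results make this exact for powers.
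The link between the two is Theorem \ref{routing}, which moves mass between two levels of a Lipschitz function with the congestion that curvature $1/v$ predicts.

That theorem is a curved, fractional relative of the theorem of Lehman and Ron \cite{LR}: two sets in different levels of the Boolean lattice that are matched by inclusion can be joined by disjoint increasing paths.
Black, Chakrabarty, and Seshadhri \cite{BCS} extended the latter to grids with added long edges.

We borrow several ideas.
Exchanging the order of coordinate changes is the basic device of \cite{LR} and \cite{OV}, and the degree count in Lemma \ref{edges} adapts that of \cite{LR}.
Chakrabarty and Seshadhri argue from a saturated minimum cut in \cite{CS2}, and in \cite{CS1} they split a matching that is extremal for squared length according to its levels.
The conditional independence of a maximum entropy plan and the decomposition in Corollary \ref{rigid} follow \cite{Y}.
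Rajala \cite{Ra} builds interpolations by repeatedly choosing midpoints of bounded density.
Theorem \ref{tensor} is related to directed Poincar\'e inequalities such as \cite{F}, where one also monotonizes one coordinate at a time, and its angle condition is familiar from the theory of monotone operators \cite{Br}.

\section{Directed Spread Of Lipschitz Functions}\label{spread sec}

\subsection{Background}

Fix a Lipschitz function $f$, and call $f(x)$ the \emph{level} of $x$.
The triangle inequality shows that, when $x\preceq y$,
\begin{equation}\label{between}
x\preceq z\preceq y\mbox{ if and only if $z$ lies on a geodesic from $x$ to $y$.}
\end{equation}
Measures are nonnegative, $|\alpha|$ is total mass, and inequalities between measures and functions are pointwise.
We write $\alpha\preceq\beta$ if some coupling of $\alpha$ and $\beta$ is supported on pairs $x\preceq y$, and we call such a coupling \emph{monotone}.
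This relation is transitive.
For measures of equal mass, Strassen's theorem \cite{St} says that it holds exactly when $\alpha(X)\leq\beta(X)$ for every up-set $X$.

We use the max-flow min-cut theorem for acyclic networks with capacities on the nodes, including the sources and sinks.
A maximum flow saturates every minimum cut, and it decomposes into paths that each meet that cut exactly once.
Suppose the sources and sinks have capacities $\alpha$ and $\beta$, and fix a coupling of these measures.
A pair \emph{survives} a cut if neither its source nor its sink is in the cut.
The other pairs have mass at most the capacity of the cut sources and sinks.
So a flow of value $|\alpha|$ exists provided that
\begin{equation}\label{cut}
\begin{array}{c}\mbox{in every cut, the capacity of the inner nodes}\\ \mbox{is at least the mass of the surviving pairs.}\end{array}
\end{equation}

We also need standard facts about monotone regression.

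\begin{lemma}\label{regression}
Let $\pi$ be a positive probability measure on a finite poset, and let $h$ be the decreasing function closest to $u$ in $L^2(\pi)$.
Call the nonempty sets $h^{-1}(c)$ \emph{blocks}.\\
(1) If $h'$ is decreasing, then $\E(u-h)h'\leq0$.\\
(2) If $X$ is a down-set of a block, then $\E(u-h)1_X\leq0$, and if $X$ is an up-set of a block, then $\E(u-h)1_X\geq0$.
In particular, $u-h$ has mean zero on each block.
\end{lemma}
\begin{proof}
In the three cases, $h+\epsilon h'$, $h+\epsilon1_X$, and $h-\epsilon1_X$ are decreasing for small $\epsilon>0$.
Differentiate the squared distance to $u$ at $\epsilon=0$.
\end{proof}

It follows that the \emph{residual} $g=f-h$ in Definition \ref{def v} satisfies $\E g=0$ and $\E fg=\E g^2$.

\subsection{Directed spread of products}

A Lipschitz function on a product need not define a product order.
Property (\ref{between}) is an adequate substitute.

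\begin{theorem}\label{tensor}
For all $G,H,\lambda$ we have $v_\lambda(G\square H)=v_\lambda(G)+v_\lambda(H)$.
Hence $v(G^n)=nv(G)$.
\end{theorem}
\begin{proof}
Take optimal pairs $(f_1,U_1)$ and $(f_2,U_2)$ in the factors, with residuals $g_1,g_2$.
Use $f=f_1+f_2$ on $U_1\times U_2$, where the order and the measure are products, and put $g=g_1+g_2$.
For decreasing $h$, Lemma \ref{regression}(1) in each variable gives $\E gh\leq0$.
Thus $\E(f-h)g\geq\E fg=\E g^2$, and so $\E(f-h)^2\geq\E g^2=v_\lambda(G)+v_\lambda(H)$.

For the other inequality, fix $f,U,\pi$ on $G\square H$, and work in $L^2(\pi)$.
A row of $U$ is obtained by fixing the second coordinate, and a column by fixing the first.
Let $\mathcal D_1$ and $\mathcal D_2$ be the cones of functions that are decreasing on every row and on every column, and let $Q_1,Q_2$ be the projections onto them.
By (\ref{between}), a relation $(a,b)\preceq(a',b')$ in $U$ factors through $(a',b)\in U$.
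So $\mathcal D_1\cap\mathcal D_2$ is the cone of decreasing functions.
Rows and columns are convex for the restrictions of $f$, so the function
$$\Phi(u)=\left(\|u-Q_1u\|^2+\|u-Q_2u\|^2\right)^{1/2}$$
satisfies $\Phi(f)^2\leq v_\lambda(G)+v_\lambda(H)$.
It remains to prove that $\dist(f,\mathcal D_1\cap\mathcal D_2)\leq\Phi(f)$.

We claim that $Q_1$ maps $\mathcal D_2$ into itself.
Let $u\in\mathcal D_2$ and $h=Q_1u$.
Fix $b\neq b'$, and suppose that the set
$$X=\{a:\ (a,b),(a,b')\in U,\ (a,b)\preceq(a,b'),\ h(a,b)<h(a,b')\}$$
is nonempty.
Let $a\in X$, and let $(a',b)\preceq(a,b)$ lie in the same block of row $b$.
By (\ref{between}) we have $(a',b)\preceq(a',b')\preceq(a,b')$, and hence $a'\in X$.
So $X$ meets every block of row $b$ in a down-set.
In the same way it meets every block of row $b'$ in an up-set.
On $X$, the weights $p(a)=\pi(a,b)$ are proportional to $\pi(a,b')=e^{\lambda d(b,b')}p(a)$.
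Lemma \ref{regression}(2) gives
$$\sum_Xp(a)u(a,b)\leq\sum_Xp(a)h(a,b)<\sum_Xp(a)h(a,b')\leq\sum_Xp(a)u(a,b').$$
This contradicts $u\in\mathcal D_2$, and proves the claim.

Projections are contractions, so for every $u$ the claim yields
$$\dist(Q_1u,\mathcal D_2)\leq\|Q_1u-Q_1Q_2u\|\leq\dist(u,\mathcal D_2).$$
The convex function $\frac12\dist(u,\mathcal D_2)^2$ has gradient $u-Q_2u$.
Comparing its values at $u$ and $Q_1u$ shows that $\langle u-Q_1u,u-Q_2u\rangle\geq0$.
Therefore $\|\nabla\Phi\|\geq1$ wherever $\Phi>0$.
For $0<\theta<1$, a minimizer of $\Phi(u)+\theta\|u-f\|$ must then have $\Phi(u)=0$.
Thus $\theta\dist(f,\mathcal D_1\cap\mathcal D_2)\leq\Phi(f)$, and we let $\theta\to1$.
\end{proof}

\subsection{Directed spread of complete graphs, paths, and cycles}

\begin{proposition}\label{bounds}
$\max\{1/4,c^2(G)\}\leq v_0(G)\leq v(G)\leq\diam(G)^2/4$.
\end{proposition}
\begin{proof}
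A constant $h$ gives the upper bound.
An edge $U=\{x,y\}$ with $f=d(x,\cdot)$ gives $1/4$.
Variance is convex, so $c^2(G)$ is attained at an extreme point $f$ of the real $1$-Lipschitz functions vanishing at a fixed vertex.
The edges on which such an $f$ changes by $1$ connect $G$ (see \cite{BHT}), so $f$ is integer valued.
If $h$ is decreasing, then $f+\epsilon h$ is $1$-Lipschitz for small $\epsilon>0$.
Hence $\cov(f,h)\leq0$ and $\E(f-h)^2\geq c^2(G)$.
\end{proof}

\begin{example}\label{values}
We have $v(K_q)=1/4$, $v(P_k)=(k^2-1)/12$, $v(C_{2k})=(k^2+2)/12$, and $v(C_{2k+1})=(k^2+2k)/12$.
\end{example}
\begin{proof}
Proposition \ref{bounds} settles $K_q$.
Applied with the distance from a vertex, it also gives the lower bound for $C_{2k}$.
For the other lower bounds, let $U$ be a longest geodesic, $f$ the distance from one end, and $\lambda=0$.

Next we show that a log-concave law on $k$ consecutive integers has variance at most $(k^2-1)/12$.
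Unless it is a point mass, compare it with the geometric law $p(x)\propto e^{\lambda x}$ on the same integers that has the same mean.
The difference is nonnegative on an interval $[x_1,x_2]$ and negative outside it.
Summing against $(x-x_1)(x-x_2)$ shows that the geometric law has at least as much variance.
Two independent samples of the geometric law have difference $j$ with probability proportional to $\sinh(|\lambda|(k-|j|))$, or to $k-|j|$ if $\lambda=0$.
Since $\sinh(y)/y$ increases, the variance is largest at $\lambda=0$.

Now let $G$ be a path or a cycle.
After conditioning on a block, it suffices to bound $\var_\pi f$ when $(f-\E f)\pi$ has nonnegative sum on every up-set of $U$.
By Strassen's theorem, this signed measure is a nonnegative combination of the measures $\delta_y-\delta_x$, over edges $x\prec y$ of $U$.
The maximal chains of $U$ are geodesic arcs, and a vertex shared by two of them is the top of both or the bottom of both.
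Divide its mass in proportion to the coefficients of its two edges, or evenly if both vanish.
This writes $\pi$ as a mixture of log-concave laws on arcs, and $f$ has the same mean under each.
The upper bounds follow, unless $G=C_{2k}$ and an arc has $k+1$ vertices.
In that case $U$ is the whole cycle and the levels have sizes $1,2,\ldots,2,1$.
Then $f$ is distributed as a sum of independent geometric variables on $k$ and on $2$ points, so its variance is at most $(k^2-1)/12+1/4$.
\end{proof}

\subsection{Interpolation between exponential bounds}

The next lemma turns directed spread into curvature, although it does not yet confine the interpolating measures to single levels.
For a quadratic $P$ with $P''=-1/v$, denote its tangent line at $s$ by
$$\ell_s(x)=P(x)+\frac{(x-s)^2}{2v}.$$

\begin{lemma}\label{tilt}
Let $f$ be Lipschitz on $G$, and let $v\geq v(G)$ and $R>0$.
Suppose $\alpha\preceq\beta$, $\alpha\leq e^{-\ell_0(f)}$, and $\beta\leq e^{-\ell_R(f)}$.
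For every integer $J\geq1$ there is a chain $\alpha=\nu_0\preceq\cdots\preceq\nu_J=\beta$ with $\nu_j\leq2e^{-\ell_{jR/J}(f)}$.
\end{lemma}
\begin{proof}
We may assume $\alpha\neq0$ and replace $J$ by a large multiple.
Put $\delta=R/(Jv)$.
Among all chains, choose one that minimizes $\sum_j\ln N_j$, where $N_j=\max\nu_je^{\ell_{jR/J}(f)}$.
We will prove that
\begin{equation}\label{local}
N_j\leq\sqrt{N_{j-1}N_{j+1}}\;e^{O(\delta^3)}\qquad(0<j<J),
\end{equation}
with an implied constant depending only on $G$.
Since $N_0,N_J\leq1$, this gives $\ln N_j\leq O(\delta^3J^2)$, which tends to $0$ as $J$ grows.

Fix $j$.
Let $s=jR/J$, $m=e^{-\ell_s(f)}$, and $N=\sqrt{N_{j-1}N_{j+1}}\,e^{-v\delta^2/2}$.
Because $\ell_{s\pm v\delta}(x)=\ell_s(x)\mp\delta(x-s)+v\delta^2/2$, there is a real $c$ such that
$$\nu_{j\pm1}\leq Nme^{\pm\delta(f-c)}.$$
Form a network with sources $\nu_{j-1}$, one inner copy of $G$, and sinks $\nu_{j+1}$, whose arcs are given by $\preceq$.
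Fix a monotone coupling and a cut, and let $\alpha'\preceq\beta'$ be the marginals of the surviving pairs, which we may assume nonzero.
Let $U$ be the set of vertices that lie above a point of the support of $\alpha'$ and below a point of the support of $\beta'$.
It is $f$-convex, it contains both supports, and its inner copy lies in the cut.

Let $h$ be the decreasing function on $U$ closest to $f$ for the weights $m$.
The set $X=\{h\leq c\}$ is an up-set of $U$, so
$$|\alpha'|\leq\beta'(X)+\alpha'(U\setminus X)\leq N\sum_Xme^{\delta(f-h)}+N\sum_{U\setminus X}me^{-\delta(f-h)}.$$
By Lemma \ref{regression}, $f-h$ has mean zero on each block, and therefore $|f-h|\leq\diam(G)$.
Expanding the exponentials gives
$$|\alpha'|\leq Nm(U)\left(1+v\delta^2/2+O(\delta^3)\right).$$
By (\ref{cut}), some measure between $\nu_{j-1}$ and $\nu_{j+1}$ is at most $\sqrt{N_{j-1}N_{j+1}}\,e^{O(\delta^3)}m$.
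Minimality now gives (\ref{local}).
\end{proof}

Apply the lemma to point masses at vertices $a,b$ at distance $R=\diam(G)$, with $f=d(a,\cdot)$, $P(x)=x(R-x)/(2v(G))$, and $J=2$.
Since $\nu_1$ has mass $1$, we obtain
\begin{equation}\label{diameter}
\exp\left(\frac{\diam(G)^2}{8v(G)}\right)\leq2|V(G)|.
\end{equation}

\section{Positive Curvature Of Products}\label{curv sec}

From now on $\Gamma=G_1\square\cdots\square G_n$, each factor has at most $q$ vertices, $D<q$ is the largest diameter of a factor, and $v=v(\Gamma)$.
The letter $C$ denotes an absolute constant that may change from line to line.
Theorem \ref{tensor}, Proposition \ref{bounds}, and (\ref{diameter}) give
\begin{equation}\label{size of v}
n/4\leq v\leq nD^2/4,\qquad e^{D^2/(2v)}\leq(2q)^4 .
\end{equation}

\subsection{Routing with jumps}

Fix a Lipschitz function $f$ on $\Gamma$.
A \emph{jump} is a pair $x\prec y$ that differs in exactly one coordinate, called its \emph{direction}.
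Its \emph{length} $d(x,y)$ is at most $D$.
By (\ref{between}), consecutive jumps $x\to z\to y$ in different directions can be \emph{swapped}: making the two changes in the other order gives jumps $x\to z'\to y$.

A \emph{flow} from $\alpha$ to $\beta$ is a measure on jumps such that, at each vertex, $\alpha$ plus the inflow equals $\beta$ plus the outflow.
This common value is the \emph{load}.
A flow decomposes into paths of jumps, possibly trivial, that start according to $\alpha$ and end according to $\beta$.
The load at a vertex is the mass of the paths that visit it, and a jump does not visit the vertices it passes over.
An \emph{edge flow} uses only jumps of length $1$.

We begin with a curvature bound whose constant is not sharp.

\begin{lemma}\label{jumps}
Let $\alpha\preceq\beta$ be supported on levels $i<j$, and let $Q$ be a quadratic with $Q''=-1/(2nD^2)$.
If $\alpha\leq e^{-Q(i)}$ and $\beta\leq e^{-Q(j)}$, then some flow from $\alpha$ to $\beta$ has load at most $m=e^{-Q(f)}$.
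\end{lemma}
\begin{proof}
Give levels $i$ and $j$ the capacities $\alpha$ and $\beta$, and give the levels between them the capacity $Nm$.
Take the least $N\geq0$ for which all of $\alpha$ can be routed by jumps, and suppose $N>1$.
By minimality, some minimum cut has a nonempty set $T$ of inner vertices.

Choose a path of a maximum flow at random, conditioned on meeting $T$.
Let $A$ and $B$ be its vertices just before and just after $T$.
The conditioning event has mass $Nm(T)$, so both laws are at most $m/m(T)$.
Thus
\begin{equation}\label{ends}
S(A)+\E\ln m(A)\geq\ln m(T),\qquad S(B)+\E\ln m(B)\geq\ln m(T).
\end{equation}
Every value $a$ of $A$ can be reached from a source without meeting the cut, and every value $b$ of $B$ can reach a sink without meeting it.
So every path of jumps from $a$ to $b$ meets $T$.
In particular $(a,b)$ is not a jump.
Hence in every path $a\to z\to b$ the two directions differ and $z\in T$.

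Keep the two marginal laws, and now let $(A,Z,B)$ be the random path of two jumps with these marginals that has the largest entropy.
Its law is unique, by strict concavity.
Therefore the swapped path $(A,Z',B)$ has the same law.
Also $A$ and $B$ are independent given $Z$, because making them so cannot lower the entropy.
Since $(A,Z,Z')$ determines $B$ and $(B,Z,Z')$ determines $A$,
\begin{align*}
S(B\mid Z)&=S(Z'\mid A,Z)=S(Z\mid A)-I(Z;Z'\mid A),\\
S(A\mid Z)&=S(Z'\mid B,Z)\leq S(Z\mid B),
\end{align*}
where $I$ is mutual information.
Given $A$, the directions of $A\to Z$ and $A\to Z'$ have the same law and never agree.
Independent samples of that law agree with probability at least $1/n$.
So $I(Z;Z'\mid A)\geq-\ln(1-1/n)\geq1/n$, and the two displayed lines give
$$2S(Z)-S(A)-S(B)\geq1/n .$$
If the two jumps have lengths $r,r'$, then
$$\ln\frac{m(A)m(B)}{m(Z)m(Z')}=\frac{rr'}{2nD^2}\leq\frac1{2n}.$$
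With (\ref{ends}), this yields $S(Z)+\E\ln m(Z)>\ln m(T)$.
As $Z\in T$, this contradicts Jensen's inequality.
\end{proof}

Measures that occupy many levels can be routed at an extra cost of order $\sqrt n$.
Put $L=\lceil8D^2\sqrt n\,\rceil$.

\begin{lemma}\label{many levels}
Let $g:\mathbb{Z}\to\mathbb{R}$ have all its increments $g(k+1)-g(k)$ in an interval of length $1/L$.
If $\alpha\preceq\beta$ and $\alpha,\beta\leq e^{g(f)}$, then some flow from $\alpha$ to $\beta$ has load at most $CLe^{g(f)}$.
\end{lemma}
\begin{proof}
Suppose some monotone coupling uses only distances at most $xL$, where $x\geq1$.
Among such couplings, take one with the least total squared distance.
Split it into classes according to the levels $(i,j)$ of its pairs.
Route each class by Lemma \ref{jumps}, leaving it in place if $i=j$.
The chord of $g$ over $[i,j]$ exceeds $g$ by at most $x$, so on level $k$ this class has load at most
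\begin{equation}\label{class load}
\exp\left(g(k)+x-\frac{(k-i)(j-k)}{4nD^2}\right).
\end{equation}
The ends of the new paths form another minimizing coupling.
If paths in classes $(i,j)$ and $(i',j')$ shared a vertex, with $i<i'$ and $j'<j$, then exchanging their tails would lower the cost and respect the bound $xL$.
So the classes that visit a given vertex have distinct values of $i+j$.

If $x=1$, at most $2L+1$ classes visit a vertex, and (\ref{class load}) finishes the proof.

If $x>1$, break each path with $j-i>3xL/4$ at its first vertex of level $k\geq(i+j)/2$.
Since $j-i>6D$, we have $k-i\geq(j-i)/2$ and $j-k\geq(j-i)/3$.
So both pieces have length at most $3xL/4$, and $(k-i)(j-k)\geq6x^2D^4n$.
At most $2D$ classes are broken at a given vertex, because $2k-2D<i+j\leq2k$.
By (\ref{class load}), the measure $\nu$ of the breaking points satisfies
$$\nu\leq2De^{x-3x^2D^2/2}e^{g(f)}\leq2e^{-x^2/2}e^{g(f)}.$$
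The pieces and the unbroken paths couple $\alpha+\nu$ to $\beta+\nu$ with distances at most $3xL/4$.
A flow between these measures is also a flow from $\alpha$ to $\beta$, with no larger load.
Start with $x$ a large power of $4/3$, and repeat until $x=1$.
The total loss $\prod_x(1+2e^{-x^2/2})$ is bounded by an absolute constant.
\end{proof}

\subsection{From jumps to edges}

We cannot simply replace each jump by a geodesic, since jumps in all $n$ directions may pass over one vertex.
The next proof shows that such crowding creates other routes.

\begin{lemma}\label{edges}
Let $m=e^{\lambda f}$, and let $\alpha,\beta\leq m$ be the marginals of a measure on jumps.
Then some edge flow from $\alpha$ to $\beta$ has load at most $13q^{10}m$.
\end{lemma}
\begin{proof}
Attach sources $\alpha$ and sinks $\beta$ to the network of increasing edges of $\Gamma$.
Fix a cut, with inner part $T$.
Let $X$ be the set of vertices that can be reached from a source without meeting the cut.
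Call a jump \emph{crossing} if it starts in $X$ and ends outside $X$.
A crossing jump $(a,b)$ has a vertex $z\in T$ with $a\prec z\preceq b$, and we \emph{assign} it to one such $z$.

Let $\eta_k$ be the largest mass of a measure on crossing jumps of length at most $k$ whose marginals are at most $m$.
Then $\eta_1\leq m(T)$.
We will prove that
\begin{equation}\label{doubling}
\eta_{2k}\leq12\eta_k+3q^6m(T).
\end{equation}
Applying this $\lceil\log_2D\rceil$ times gives $\eta_D\leq12q^{10}m(T)$.
A surviving jump either starts in $T$ or is crossing, so the lemma then follows from (\ref{cut}).

Let $\tau$ attain $\eta_{2k}$.
Form a second network from four copies of $\Gamma$, called layers $0,1,2,3$.
The capacities on layers $0$ and $3$ are the marginals of $\tau$, and those on layers $1$ and $2$ are $2m$.
An arc joins $x$ in one layer to $y$ in the next if $x=y$ or if $(x,y)$ is a jump of length at most $k$.
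Fix a maximum flow, of value $F$, and a minimum cut $Y=Y_0\cup Y_1\cup Y_2\cup Y_3$, with $Y_i$ in layer $i$.
Each flow path uses a crossing jump in one of its three arcs, so
\begin{equation}\label{F small}
F\leq6\eta_k .
\end{equation}

\textbf{Step 1: few arcs meet the cut.}
Fix $1\leq r\leq k$.
For a source $a\notin Y_0$, let $\deg_r^+(a)$ count the arcs of length $r$ from $a$ to $Y_1$.
For a sink $b\notin Y_3$, let $\deg_r^-(b)$ count the arcs of length $r$ from $Y_2$ to $b$.
We claim that
\begin{equation}\label{degrees}
\begin{aligned}
\sum_am(a)\deg^+_r(a)&\leq2q(1+e^{-\lambda r})m(Y_1),\\
\sum_bm(b)\deg^-_r(b)&\leq2q(1+e^{\lambda r})m(Y_2).
\end{aligned}
\end{equation}
By symmetry we prove only the first inequality.
Call a node of layer $2$ \emph{free} if some path from it to layer $3$ avoids $Y$ entirely.
For $z\in Y_1$, let $p^-(z)$ count the arcs of length $r$ into $z$ from sources outside $Y_0$.
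Let $p^+(z)$ count the arcs of length $r$ from $z$ to free nodes.
Put $\Sigma^\pm=\sum_{Y_1}m(z)p^\pm(z)$.
The sum we wish to bound is $e^{-\lambda r}\Sigma^-$.

Let $a\to z\to y$ begin a flow path, with $z\in Y_1$.
Then $a\notin Y_0$ and $y$ is free.
All but at most $q$ of the arcs counted by $p^+(z)$ can be swapped with $a\to z$; this is trivial if $a$ and $z$ are the same vertex.
The resulting middle nodes are distinct, and they lie in $Y_1$ because $Y$ is a cut.
So $\deg_r^+(a)\geq p^+(z)-q$.
In the same way, at least $p^-(z)-q$ arcs of length $r$ go from $Y_1$ to $y$.
Sum these two facts over the flow paths.
Their mass is exactly $2m(z)$ at $z$, at most $m(a)$ at $a$, and at most $2m(y)$ at $y$.
We get
$$2\left(\Sigma^+-qm(Y_1)\right)\leq e^{-\lambda r}\Sigma^-,\qquad \Sigma^--qm(Y_1)\leq e^{\lambda r}\Sigma^+ .$$
Eliminating $\Sigma^+$ proves the claim.

\textbf{Step 2: crowded vertices carry little mass.}
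Discard the jumps of $\tau$ that start in $Y_0$ or end in $Y_3$, which have mass at most $F$.
Split the others into at most $D^2$ classes, according to $k_1=d(a,z)$ and $k_2=d(z,b)$, where $(a,b)$ is assigned to $z$.
Fix a class, and put $H=2qD^2+1$.
Call $z\in T$ \emph{crowded} if the mass of this class assigned to it is at least $Hqm(z)$.
Let $\xi$ be the mass assigned to crowded vertices.
We show that $\xi\leq F/D^2$.

Assume $\xi>0$, which forces $k_1,k_2\geq1$.
Put $\theta=\min\{e^{-\lambda k_1},e^{\lambda k_2}\}\leq1$.
The jumps of the class that are assigned to $z$ and have a given direction have at most $q$ starting points and at most $q$ end points.
Their mass is therefore at most $q\theta m(z)$.

Choose a crowded $z$ in proportion to its assigned mass, and then choose two jumps assigned to it, independently and in proportion to their masses.
Let $a$ be the start of the first and $b$ the end of the second, and let their directions be $i$ and $j$.
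Given $z$, each direction has probability at most $\theta/H$.
The laws of $a$ and $b$ are at most $m/\xi$.

If $i\neq j$, travel from $a$ to $b$ by changing coordinate $j$ first and coordinate $i$ second.
Since $k_1+k_2\leq2k$, this can be done in three arcs of the network.
The first has direction $j$ and length $r=\min\{k,k_2\}$, and the last has direction $i$ and length $r'=\min\{k,k_1\}$.
This path meets $Y_1$ or $Y_2$.
A union bound gives
$$1\leq\frac{\theta}{H}\left(1+\E\deg_r^+(a)+\E\deg_{r'}^-(b)\right).$$
Now $\theta e^{-\lambda r}\leq1$, $\theta e^{\lambda r'}\leq1$, and $2m(Y_1)+2m(Y_2)\leq F$.
So (\ref{degrees}) gives $H\leq1+2qF/\xi$, which is the bound $\xi\leq F/D^2$.

Adding the discarded, crowded, and remaining masses, we find that $\eta_{2k}\leq2F+D^2Hqm(T)$.
With (\ref{F small}), this proves (\ref{doubling}).
\end{proof}

\subsection{Routing with the sharp constant}

Lemmas \ref{tilt} and \ref{many levels} together give the sharp curvature, but lose a factor of order $\sqrt n$.
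We recover that factor by first spreading each endpoint over about $\sqrt n$ levels.

\begin{theorem}\label{routing}
Let $\alpha\preceq\beta$ be supported on levels $0$ and $R\geq1$, and let $P$ be a quadratic with $P''=-1/v$.
If $\alpha\leq e^{-P(0)}$ and $\beta\leq e^{-P(R)}$, then some edge flow from $\alpha$ to $\beta$ has load at most $\Theta e^{-P(f)}$.
Here $\Theta=q^C$ in general, and $\Theta=C$ if $D=1$.
\end{theorem}
\begin{proof}
Let $E\geq1$ be least such that some flow of jumps from $\alpha$ to $\beta$ has load at most $Ee^{-P(f)}$.
We first prove that $E\leq CD^{12}$.
Put $\rho=\lceil\sqrt n\,\rceil$.
By (\ref{size of v}), on any interval of length at most $6\rho$ the function $P$ is within $C$ of its chords and tangents there.
If $R<6\rho$, then Lemma \ref{jumps} gives $E\leq C$, so assume $R\geq6\rho$.

We construct measures $\bar\alpha\preceq\bar\beta$ with
\begin{equation}\label{thick}
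\bar\alpha\leq Ne^{-\ell_0(f)},\qquad\bar\beta\leq Ne^{-\ell_R(f)},\qquad N=CD^2\sqrt E/\rho,
\end{equation}
together with flows from $\alpha$ to $\bar\alpha$ and from $\bar\beta$ to $\beta$ of load at most $CD\sqrt Ee^{-P(f)}$.
If $\rho\leq D$, take $\bar\alpha=\alpha$ and $\bar\beta=\beta$.

Otherwise, take a flow attaining $E$, and truncate each path at its first vertex of level $j\geq2\rho$.
There are at most $D$ values of $j$, all less than $3\rho$.
For each of them, reroute the truncated paths by Lemma \ref{jumps}, which gives load at most $CE^{k/j}e^{-P(k)}$ on level $k$.
On the levels $k\leq\rho$, the total load is at most $CD\sqrt Ee^{-P(k)}$.
Each new path has at least $\rho/D$ vertices on these levels.
Stop it at one of them, chosen uniformly, and let $\bar\alpha$ be the measure of the stopping points.
Construct $\bar\beta$ in the same way from the other ends of the original paths.
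Then (\ref{thick}) holds, and $\bar\alpha\preceq\bar\beta$ because $R\geq6\rho$.

Apply Lemma \ref{tilt} to $\bar\alpha/N$ and $\bar\beta/N$, with $J=\lceil RL/v\rceil$.
Writing $s=R/J$, we get a chain from $\bar\alpha$ to $\bar\beta$ with $\nu_j\leq2Ne^{-\ell_{js}(f)}$.
Consecutive tangent lines have slopes that differ by $s/v\leq1/L$.
So Lemma \ref{many levels} applies to $\nu_j\preceq\nu_{j+1}$, with $g=\ln(2N)-\min\{\ell_{js},\ell_{(j+1)s}\}$.
On level $k$, the sum of the resulting flows has load at most
$$CLNe^{-P(k)}\sum_je^{-(k-js)^2/(2v)}\leq CLNe^{-P(k)}\left(1+\frac{\sqrt{2\pi v}}{s}\right).$$
Since $s\geq\min\{R,v/(2L)\}$, the last factor is at most $CD^2$ by (\ref{size of v}).
Adding the two end flows gives a flow from $\alpha$ to $\beta$ of load at most $CD^6\sqrt Ee^{-P(f)}$.
So $E\leq CD^6\sqrt E$, and $E\leq CD^{12}$.

If $D=1$, jumps are edges and we are done.
In general, consider the jumps of our flow that start on level $i$.
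By (\ref{size of v}), their marginals are at most $(2q)^4Ee^{-\ell_i(f)}$.
Lemma \ref{edges} replaces them by an edge flow of load at most $q^Ce^{-\ell_i(f)}\leq q^Ce^{-P(f)}$.
This flow lies in levels $i,\ldots,i+D$, so summing over $i$ costs a factor of at most $D+1$.
\end{proof}

We now remove the function $f$ from the statement.
Call $(\alpha,\beta)$ \emph{$r$-rigid} if it has a coupling with all distances at most $r$, and every such coupling has all distances equal to $r$.

\begin{corollary}\label{rigid}
Let $(\alpha,\beta)$ be $r$-rigid, with $r\geq1$, and let $P''=-1/v$.
If $\alpha\leq e^{-P(0)}$ and $\beta\leq e^{-P(r)}$, then there is a measure on geodesics of length $r$, with end marginals $\alpha$ and $\beta$, whose marginal at each step $k$ is at most $\Theta e^{-P(k)}$.
\end{corollary}
\begin{proof}
The couplings with distances at most $r$ form a convex set, so the support of one of them contains the supports of all the others.
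Regard this support as a bipartite graph, and let $(A,B)$ be a component.
If $a\in A$, $b\in B$, and $d(a,b)<r$, then alternately subtracting and adding mass along a path from $a$ to $b$ lets us put mass on $(a,b)$.
This contradicts rigidity.
Hence $f=d(A,\cdot)$ equals $r$ on $B$, and Theorem \ref{routing} applies to the component.
Geodesics obtained from different components cannot have the same vertex at step $k$, since exchanging their tails would enlarge the support.
\end{proof}

\subsection{Displacement convexity and products}

\begin{theorem}\label{main}
Any two probability measures $\mu_A,\mu_B$ on $\Gamma$ have an optimal plan that satisfies (\ref{main ineq}) for all $t\in[0,1]$.
If $D=1$, then $C\ln q$ may be replaced by $C$.
\end{theorem}
\begin{proof}
Give a geodesic from $a$ to $b$ the \emph{label}
$$\omega_0=(R,u,w)=\left(d(a,b),\ \lfloor-\ln\mu_A(a)\rfloor,\ \lfloor-\ln\mu_B(b)\rfloor\right).$$
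Among optimal plans, start with one that minimizes $\E[(w-u)^2/R]$, reading the ratio as $0$ when $R=0$.
Our modifications will preserve the law of the label, and therefore both minimality properties.
For an integer triple $\omega=(r,u,w)$ with $r\geq1$, put
$$P_\omega(k)=u+\frac kr(w-u)+\frac{k(r-k)}{2v}.$$

\textbf{Step 1: construction of the plan.}
Suppose a family of geodesics in the plan all have length at least $r$.
Its marginals at steps $0$ and $r$ are $r$-rigid, since otherwise we could shorten some routes and lengthen none.
So we may replace the first $r$ steps using Corollary \ref{rigid}, and attach the old remainders at step $r$.
By optimality, the new walks are geodesics.
If $u$ is constant on the family, then the joint law of the label and $(\gamma_k)_{k\geq r}$ is unchanged.

In round $0$, do this for each label with $R\geq1$, taking $r=R$.
Afterwards
\begin{equation}\label{round zero}
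\Prob(\omega_0=\omega,\ \gamma_k=z)\leq\Theta e^{-P_\omega(k)}.
\end{equation}
Near the ends of the geodesics many labels can share a vertex, so we merge labels there.
For $r\geq2$, the \emph{parent} of $\omega=(r,u,w)$ is $(r',u,\lfloor P_\omega(r')\rfloor)$, where $r'=\lfloor r/2\rfloor$.
Since $r'/r\geq1/3$, a triple is the parent of at most six triples.
For a geodesic with $R\geq2^j$, let $\omega_j$ be the parent of $\omega_{j-1}$.
Its first entry is $r_j=\lfloor R/2^j\rfloor$.
The difference $P_{\omega_{j-1}}-P_{\omega_j}$ is linear, vanishes at $0$, and lies in $[0,1)$ at $r_j$.
Summing a geometric series gives
\begin{equation}\label{ancestor}
0\leq P_{\omega_0}(k)-P_{\omega_j}(k)\leq2\qquad(0\leq k\leq r_j).
\end{equation}

In round $j\geq1$, for each $\omega=(r,u,w)$, reroute the first $r$ steps of the family with $\omega_j=\omega$.
Its marginal at step $0$ is at most $e^{-u}$.
Suppose its marginal at step $r$ is at most $E_je^{-w}$; by (\ref{round zero}) we may take $E_1=6\Theta$.
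Corollary \ref{rigid} makes its marginal at step $k$ at most $\Theta E_j^{k/r}e^{-P_\omega(k)}$.
We may then take $E_{j+1}=6\Theta\sqrt{E_j}$, and so $E_j\leq36\Theta^2$ for all $j$.
Later rounds do not affect the steps $k>r/2$.
Thus, after all rounds,
\begin{equation}\label{merged}
\Prob(\omega_j=\omega,\ \gamma_k=z)\leq36\Theta^3e^{-P_\omega(k)}\qquad(j\geq1,\ r/2<k\leq r).
\end{equation}

Inequality (\ref{round zero}) still holds at step $\lceil R/2\rceil$.
So we can carry out rounds $1,2,\ldots$ on the reversed geodesics as well, and this does not disturb (\ref{merged}).
The plan is now fixed, and it does not depend on $t$.

\textbf{Step 2: a density bound.}
Fix $t$.
Let $Y=P_{\omega_0}(K)$ if $R\geq1$, and let $Y=(1-t)u+tw$ if $R=0$.
We claim that, for every vertex $z$ and real $x$,
\begin{equation}\label{density}
\Prob(\gamma_K=z,\ x\leq Y<x+1)\leq CD\Theta^3e^{-x}.
\end{equation}
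The cases $R=0$, $K=0$, and $K=R$ each contribute at most $e^{-x}$, by the definitions of $u$ and $w$.
By symmetry it remains to treat the part of the event on which $1\leq K\leq R/2$.
There $|K-sR|<1$, where $s=\min\{t,1/2\}>0$.
Consider two outcomes in this part, with values $k,k'$ of $K$, labels $(R,u,w)$ and $(R',u',w')$, and values $Y,Y'$.

First, $K$ takes at most four values.
Exchanging tails at $z$ cannot lower $\E R^2$, so
$$(k'-k)\left((R'-k')-(R-k)\right)\leq0 .$$
If $k'\geq k+4$, then $R'-R>2(k'-k-2)\geq k'-k$, which is a contradiction.

Second, for fixed $k=k'$, the entry $u$ takes at most $8D+2$ values.
Suppose $u<u'$, and put $\bar u=(u+u')/2$.
Exchanging the first $k$ steps preserves the lengths, so it cannot lower $\E[(w-u)^2/R]$.
This says that $(w-\bar u)/R\leq(w'-\bar u)/R'$.
Now
$$Y=\bar u+k\,\frac{w-\bar u}{R}+\left(1-\frac kR\right)(u-\bar u)+\frac{k(R-k)}{2v},$$
and similarly for $Y'$.
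Also
$$k|R-R'|=|R(k-sR')-R'(k-sR)|\leq2nD\leq8Dv .$$
Therefore $1>Y'-Y\geq(u'-u)/2-4D$, as required.

Third, fix $k$ and $u$.
Define $j\geq1$ by $2^j\leq R/k<2^{j+1}$, so that $r_j/2<k\leq r_j$.
By (\ref{ancestor}), $P_{\omega_j}(k)$ lies in $[x-2,x+1)$.
Once $j$ and $r_j$ are given, this leaves at most six values for the third entry of $\omega_j$.
By (\ref{merged}), the geodesics concerned have total mass at most $C\Theta^3e^{-x}$ for each pair $(j,r_j)$.

If $k\geq2$, then $|k-sR|<1$ gives $1/(4s)<2^j<3/(2s)$.
So there are at most three values of $j$, and at most nine values of $r_j$ for each.
If $k=1$, then $r_j=1$ and $2^j<2/s$.
In this case $\Prob(K=1\mid\gamma)\leq tR\leq s2^{j+2}$, and these bounds sum over $j$ to at most $16$.
This proves (\ref{density}).

\textbf{Step 3: entropy.}
Summing (\ref{density}) over unit intervals gives $\Prob(\gamma_K=z,\ Y\geq x)\leq CD\Theta^3e^{-x}$.
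Take $x=y-\ln\mu_t(z)$ and sum over $z$, to get
$$\Prob\left(Y+\ln\mu_t(\gamma_K)\geq y\right)\leq CD\Theta^3e^{-y}.$$
Integrating this tail bound shows that $\E Y-S(\mu_t)\leq1+\ln(CD\Theta^3)$.
Given $\gamma$, the variable $K$ has mean $tR$ and variance at most $1/4$.
Hence
$$\E Y\geq(1-t)S(\mu_A)+tS(\mu_B)-1+\frac{t(1-t)W^2(\mu_A,\mu_B)-1/4}{2v}.$$
Since $v\geq1/4$, the two values of $\Theta$ in Theorem \ref{routing} give the two assertions.
\end{proof}

\begin{corollary}\label{BM}
Inequality (\ref{BM ineq}) holds for all nonempty vertex sets $A,B$ of $\Gamma$ and all $t\in[0,1]$.
\end{corollary}
\begin{proof}
Let $\mu_A,\mu_B$ be uniform on $A,B$.
Then $W^2(\mu_A,\mu_B)\geq d_*(A,B)^2$, and $\mu_t$ is supported on $M_t(A,B)$.
\end{proof}

\subsection{Tightness}

\begin{theorem}\label{tight}
(1) Let $\kappa>1/v(G)$.
There is $c>0$ such that, for all large $n$, some $\mu_A,\mu_B$ on $G^n$ satisfy
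$$S(\mu_{1/2})\leq\frac12S(\mu_A)+\frac12S(\mu_B)+\frac{\kappa}{8n}W^2(\mu_A,\mu_B)-cn$$
for every optimal plan.\\
(2) Let $G$ be the star on $q=2k+1$ vertices.
For every $n$, some $\mu_A,\mu_B$ on $G^n$ have entropy $\ln k$, while every plan has $S(\mu_{1/2})=0$.
\end{theorem}
\begin{proof}
(1) Choose $f,U,\lambda$ in Definition \ref{def v} so that the residual $g$ has $w=\E_\pi g^2>1/\kappa$.
For small $\epsilon>0$, let $\pi_\pm=(1\pm\epsilon g)\pi$.
By Lemma \ref{regression} and Strassen's theorem, these are probability measures with a monotone coupling.
Choose $a,b\in U^n$ with $a_i\preceq b_i$, so that the empirical law of the pairs $(a_i,b_i)$ tends to that coupling.
Let $\mu_A$ and $\mu_B$ be uniform on the coordinate permutations of $a$ and of $b$.
By Stirling's formula, their entropies are $nS(\pi_-)+o(n)$ and $nS(\pi_+)+o(n)$.

The Lipschitz function $F(x)=\sum_if(x_i)$ is constant on each support, and
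$$R=F(b)-F(a)=(2\epsilon w+o(1))n.$$
So every pair has distance at least $R$, and applying one random permutation to both $a$ and $b$ attains $R$.
Thus $W^2(\mu_A,\mu_B)=R^2$, and every geodesic of an optimal plan increases $F$ at each step.
Its midpoints lie in $U^n$, by $f$-convexity, and have $F=n\E_\pi f+o(n)$.
Since $\ln\pi$ is an affine function of $f$ on $U$,
$$S(\mu_{1/2})\leq-\sum_x\mu_{1/2}(x)\ln\pi^{\otimes n}(x)=nS(\pi)+o(n).$$
Finally, $S(\pi)-\frac12S(\pi_-)-\frac12S(\pi_+)=\epsilon^2w/2+O(\epsilon^4)$, whereas $\kappa R^2/(8n)=(\kappa\epsilon^2w^2/2+o(1))n$.
As $\kappa w>1$, a small fixed $\epsilon$ proves (1).

(2) Fix all coordinates but one.
In that coordinate, let $\mu_A$ and $\mu_B$ be uniform on disjoint sets of $k$ leaves.
Every geodesic between them has the center as its midpoint.
\end{proof}

When $v(G)=c^2(G)$, as for $K_2$, paths, and even cycles, the curvature in Corollary \ref{BM} is also sharp.
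Take a real $1$-Lipschitz function $f$ with mean $0$ and variance $c^2(G)$.
Let $A$ and $B$ be the subsets of $G^n$ on which $\sum_if(x_i)$ is at most $-\epsilon n$ and at least $\epsilon n$.
They are at distance at least $2\epsilon n$.
By Cram\'er's theorem each has density $\exp(-n\epsilon^2/(2c^2(G))+O(n\epsilon^3)+o(n))$, while their midpoints have density at most $1$.
For other graphs we do not know the best constant for sets, because $M_t(A,B)$ also contains midpoints that no optimal plan uses.

\begin{open}
Suppose $v(G)>c^2(G)$.
What is the largest $\kappa$ such that (\ref{BM ineq}) holds on $G^n$, up to a factor $e^{o(n)}$, with $\kappa/n$ in place of $1/v(\Gamma)$?
\end{open}

\end{document}
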